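\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Co}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\one}{{\mathbf 1}}
\begin{document}
\allowdisplaybreaks
\title[Wave equations violating the weak null condition]
{Global existence and blow up for quadratic systems of wave equations violating the weak null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L52; Secondary 35L71, 35B44}
\keywords{Global existence; Blow up; Asymptotic system; Weak null condition; Null forms}

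\begin{abstract}
We show that finite-time blow up of H\"ormander's asymptotic system does not imply blow up of small solutions. We construct a family of systems
$$\partial_t^2u-\Delta u=Q_\lambda(\partial u),\qquad \lambda\in\R,$$
in three space dimensions, where $Q_\lambda$ is a homogeneous quadratic polynomial with constant coefficients and $\lambda$ multiplies only classical null forms. These systems share one asymptotic system, which blows up in finite time in every direction. For $\lambda\le0$, there are arbitrarily small data for which the solution blows up. For $\lambda>0$, all sufficiently small, smooth data supported in a fixed ball give global smooth solutions, with no assumption of symmetry or sign. Thus even global solvability of the asymptotic system, the weakest form of the weak null condition, is not necessary for small data global existence.
\end{abstract}
\maketitle

\section{Introduction}
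We study the Cauchy problem with small data for
\begin{equation}\label{sys}
\begin{cases}
\Box z=0,\\
\Box\varphi=-\lambda(\D_+w)(\D_-\varphi),\\
\Box v_j=2(\partial_tz)(\partial_tv_{j+1}),&1\le j\le k-2,\\
\Box v_{k-1}=2(\D_-\varphi)_1\,\partial_tw,\\
\Box w=2(\partial_tv_1)^2
\end{cases}
\end{equation}
in $t>0$, $x\in\R^3$. Here $\Box=\partial_t^2-\Delta$, $k\ge3$ and $\lambda\in\R$. The unknowns $z,v_j,w$ are real, $\varphi$ takes values in $\R^8$, and $(\,\cdot\,)_1$ is the first component. We have set
$$\D_\pm=\partial_t\pm\sum_{i=1}^3A_i\partial_i,\qquad
A_i=\begin{pmatrix}0&-B_i\\B_i&0\end{pmatrix},$$
where $B_1,B_2,B_3$ are the matrices of left multiplication by the three imaginary units of the quaternions. The $A_i$ are symmetric, have zero diagonal, and satisfy $A_iA_j+A_jA_i=2\delta_{ij}$. The factor $\D_+w$ is an $8\times8$ matrix, and
\begin{equation}\label{null}
(\D_+w)(\D_-\varphi)=Q_0(w,\varphi)-\sum_iA_iQ_{0i}(w,\varphi)-\sum_{i<j}A_iA_jQ_{ij}(w,\varphi)
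\end{equation}
is a combination of the classical null forms $Q_0(w,\varphi)=\partial_tw\,\partial_t\varphi-\nabla w\cdot\nabla\varphi$ and $Q_{ij}(w,\varphi)=\partial_iw\,\partial_j\varphi-\partial_jw\,\partial_i\varphi$, with $\partial_0=\partial_t$.

To explain the interest of \eqref{sys}, let us recall what is known about
\begin{equation}\label{gen}
\Box u=Q(\partial u),\qquad t>0,\ x\in\R^3,
\end{equation}
where $u$ is vector valued and $Q$ is homogeneous quadratic. John \cite{John81} proved that small solutions of $\Box u=(\partial_tu)^2$ blow up, while Klainerman \cite{Kl86} and Christodoulou \cite{Ch} proved global existence under the null condition. Both results are reflected in the asymptotic system of H\"ormander \cite{Ho87,Ho97},
\begin{equation}\label{asy}
\frac{dV}{d\tau}=\frac12Q(\hat\omega\otimes V),\qquad\hat\omega=(1,-\omega),\ \omega\in S^2,
\end{equation}
which models $V=r\partial_tu$ along an outgoing ray, with $\tau=\log r$. The weak null condition of Lindblad and Rodnianski \cite{LR} asks that solutions of the asymptotic system be global and grow at most exponentially, together with their derivatives. Global existence under stronger forms of this condition is due to Alinhac \cite{Al06}, Katayama, Matoba and Sunagawa \cite{KMS}, and Keir \cite{Ke18,Ke19}, among others. Hidano and Yokoyama \cite{HY} treated a model system with arbitrary cubic terms, and they showed that terms which look negligible can change the lifespan. Kadar \cite{Ka} then found that undifferentiated terms can cause blow up in spite of the weak null condition.

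All these works address sufficiency. We ask the converse question: {\it if solutions of \eqref{asy} blow up in finite time, must \eqref{gen} have arbitrarily small solutions which blow up?} The asymptotic system was introduced to predict lifespans. Its blow-up time gives the lower bound of John \cite{John87} and H\"ormander \cite{Ho87}, and for scalar quasilinear equations the predicted singularity does form; see \cite{Al02,Sp}. Yu \cite{Yu} constructed global solutions of John's equations, but they come from special data, for which the asymptotic solution is global. There are also triangular systems, globally solvable by successive linear steps, which violate only the growth requirement in the weak null condition \cite{Ke19}. We know of no earlier system \eqref{gen} which has small data global existence although \eqref{asy} blows up. Note that \eqref{gen} has no higher-order term that could take over at large amplitude.

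The main purpose of this paper is to answer the question in the negative. By \eqref{null}, the asymptotic system of \eqref{sys} does not depend on $\lambda$. Its components for $z$ and $\varphi$ are constant, and the others solve
\begin{equation}\label{ode}
y_j'=ay_{j+1}\ \ (j\le k-2),\qquad y_{k-1}'=by_k,\qquad y_k'=y_1^2 .
\end{equation}
In every direction $\omega$ the constants $a,b$ can take any values. Since $y_1^{(k)}=a^{k-2}b\,y_1^2$, every solution with $a,b>0$ and positive initial values blows up in finite time. We prove that, for large $k$, small data global existence holds for \eqref{sys} if and only if $\lambda>0$. In particular, adding classical null forms can remove small data blow up.

Let us describe the mechanism. The equation for $\varphi$ can be integrated exactly, in the manner of Nirenberg's exponential transformation (see \cite{Kl80}). The effect is to replace $b$ in \eqref{ode} by $be^{-\lambda w}$. Near a blow-up time $\tau^*$ one expects $y_k\sim(\tau^*-\tau)^{1-2k}$. Hence $w$ reaches size one when $\tau^*-\tau$ is roughly $r^{-1/(2k)}$. For large $k$, a derivative costs only a small power of $r$ at that stage, and the factor $e^{-\lambda w}$ then cuts the loop in \eqref{ode}.

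The difficulty is that $r\partial u$ becomes as large as a power of $r$, so that the usual energy estimate gives no polynomial bound. We use three observations. First, once the cut-off has acted, it continues to act at all later times (Lemma \ref{window}). Second, before the cut-off, the mere existence of the solution up to a point bounds it in the past of that point. This idea goes back to Caffarelli and Friedman \cite{CF}, and it yields a polynomial energy bound whose exponent is independent of $k$ and of the number of derivatives. Third, a perturbation passes through the quadratic link of the loop only $O(k^{-1}\log r)$ times, so the pointwise estimates lose only a factor $r^{O(k^{-1}\log k)}$ at each order.

In Section 2 we integrate the equation for $\varphi$ and prove blow up. Section 3 collects basic inequalities. Section 4 derives global existence from two propositions, which are proved in Sections 5 and 6.

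\subsection{Notation}
We write $u=(z,\varphi,v_1,\dots,v_k)$ with $v_k:=w$. We use the coordinates
$$\tau=\log r,\qquad q=t-r,\qquad\omega=x/r\qquad(r=|x|),$$
in which $\partial_q=\partial_t$, and we set $\Sigma_T=\{\tau\ge1,\ |q|\le1,\ t\le T\}$. Let $\Omega$ stand for the rotations and let $S=t\partial_t+x\cdot\nabla$. We put
$$\Gamma=(S,\partial_t,\Omega),\quad Z=(\partial_\tau,\partial_q,\Omega),\quad
|U|_n=\sum_{|\gamma|\le n}|Z^\gamma U|,\quad IU=\int_1^\tau U\,d\tau',$$
the integral being taken at fixed $(q,\omega)$.

The letter $K$ denotes absolute constants. The letter $C$ denotes constants which may depend on $k$ and on the integer $m$ of Section 4. The notation $A\lesssim B$ means $A\le C\tau^CB$; {\it it allows a power of $\log r$.}

\subsection{Two theorems on the system (\ref{sys})}
\begin{theorem}\label{BU}
Let $k\ge3$ and $\lambda\le0$. Let $g_0\in C_0^\infty(\R^3)$ be radial, nonnegative and not identically zero. For $0<\varepsilon\le1$, the smooth solution of \eqref{sys} with
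\begin{equation}\label{data}
u(0)=0,\quad\partial_tz(0)=\partial_tv_j(0)=\varepsilon g_0\ \ (1\le j\le k),\quad
\partial_t\varphi(0)=(\varepsilon g_0,0,\dots,0)
\end{equation}
has lifespan at most $\exp(C_0/\varepsilon)$, where $C_0$ depends only on $k$ and $g_0$.
\end{theorem}
Our main result is the following.
\begin{theorem}\label{GE}
There is an integer $k_0$ with the following property. For $k\ge k_0$ and $\lambda>0$, there exist $l\in{\mathbb N}$ and $\varepsilon_0>0$ such that, if the data are smooth, supported in $\{|x|\le1\}$, and satisfy
$$\|u(0)\|_{H^{l+1}}+\|\partial_tu(0)\|_{H^l}\le\varepsilon_0,$$
then \eqref{sys} has a unique solution $u\in C^\infty([0,\infty)\times\R^3)$. Moreover, $\|\partial u(t)\|_{L^\infty}$ grows at most polynomially in $t$.
\end{theorem}
\begin{remark}
The system is invariant under $u(t,x)\mapsto u(Rt,Rx)$. Hence the data $\varepsilon(u_0,u_1)$ give a global solution for any $u_0,u_1\in C_0^\infty$ and all small $\varepsilon$. For the data \eqref{data}, the asymptotic system predicts a lifespan $\exp(O(1/\varepsilon))$, whereas the true lifespan is infinite. The solutions need not remain small; see Remark \ref{large}. We do not try to minimize $k_0$.
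\end{remark}

\section{Proof of Theorem \ref{BU}}
The next two lemmas are used for both theorems.
\begin{lemma}\label{dirac}
Let $u$ be a smooth solution of \eqref{sys}. Put $\psi=e^{\lambda w}\D_-\varphi$, $\alpha=\partial_tz$ and $\beta=\psi_1$. Then $\D_+\psi=0$, $\Box\alpha=\Box\beta=0$, and
\begin{equation}\label{red}
\Box v_j=2\alpha\,\partial_tv_{j+1}\ \ (j\le k-2),\quad
\Box v_{k-1}=2\beta e^{-\lambda w}\partial_tw,\quad\Box w=2(\partial_tv_1)^2.
\end{equation}
\end{lemma}
\begin{proof}
Since $\D_+\D_-=\D_-\D_+=\Box$, we have $\D_+\psi=e^{\lambda w}(\Box\varphi+\lambda(\D_+w)\D_-\varphi)=0$, and then $\Box\psi=0$.
\end{proof}
The second lemma is an iteration of the type introduced by John \cite{John79}.
\begin{lemma}\label{iter}
Let $A>0$, and let $\xi\ge0$ be bounded on $[\tau,\tau+H]$. If $\xi(\tau'')\ge A(\tau''-\tau')^k\xi(\tau')^2/k!$ whenever $\tau'\le\tau''$, then $A\xi(\tau)\le(4k/H)^k$.
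\end{lemma}
\begin{proof}
The numbers $\zeta_i=2^{-(i+2)k}AH^k\xi(\tau+(1-2^{-i})H)/k!$ satisfy $\zeta_i\ge\zeta_{i-1}^2$ and tend to zero. Hence $\zeta_0<1$.
\end{proof}

{\it Proof of Theorem \ref{BU}.} Since the $A_i$ have zero diagonal, $\beta$ has the data $(\varepsilon g_0,0)$. Thus $\beta=\alpha$, and the $v_j$ are radial by uniqueness for \eqref{red}. In $\{r>t\}$ we have
$$r\alpha=y_0:=\tfrac\varepsilon2\{(r-t)g_0(r-t)+(r+t)g_0(r+t)\}\ge0,$$
and $y_j=r\partial_tv_j$ satisfies
$$y_j=y_0+\frac12\sum_\pm\int_0^t(r\Box v_j)(t',r\pm(t-t'))\,dt'.$$
It follows in turn that $y_k,y_{k-1},\dots,y_1$ are nonnegative there, and so is $w$.

Choose $r_1>0$ with $\varepsilon_1:=\varepsilon r_1g_0(r_1)/2>0$. Consider the ray $r=t+r_1$ for $0\le\varsigma:=\log(r/r_1)\le H$. Suppose that the solution exists on this segment and that $e^{-\lambda w}\ge f_0>0$ on it. Keeping only the integrals along the ray, we get
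$$y_1(\varsigma)\ge\xi(\varsigma):=\varepsilon_1+f_0\varepsilon_1^{k-1}\int_0^\varsigma\frac{(\varsigma-\varsigma')^{k-1}}{(k-1)!}y_1(\varsigma')^2\,d\varsigma'.$$
As $\xi$ is nondecreasing, Lemma \ref{iter} gives
\begin{equation}\label{life}
f_0\varepsilon_1^k\le(4k/H)^k.
\end{equation}
For $\lambda\le0$ we may take $f_0=1$, and then $H\le4k/\varepsilon_1$. \qed

\begin{remark}\label{large}
Inequality \eqref{life} also holds for $\lambda>0$. It shows that $\lambda w\ge k\log(\varepsilon_1H/(4k))$ somewhere on the segment. So these global solutions leave the small-amplitude regime by time $\exp(O(1/\varepsilon))$, and $w$ is unbounded.
\end{remark}

\section{Commutation and basic inequalities}
The fields $\partial_t$ and $\Omega$ commute with $\Box$ and $\partial_t$, while $[S,\Box]=-2\Box$ and $[S,\partial_t]=-\partial_t$. Since $S=\partial_\tau+q\partial_q$, the families $\Gamma$ and $Z$ give equivalent pointwise norms on $\Sigma_T$. There, each $\partial_i$ is a combination of them with coefficients bounded together with their derivatives. A computation shows that
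\begin{equation}\label{bondi}
\partial_\tau\partial_q(rU)=\tfrac12r^2\Box U+r^{-1}L(rU),\qquad L=\tfrac12(\partial_\tau^2-\partial_\tau+\Delta_{S^2}).
\end{equation}
If $\Box\alpha=0$ and the data are smooth and supported in $\{|x|\le1\}$, then $\alpha$ is supported in $\{|q|\le1\}$. Its radiation field $a(q,\omega)$ satisfies
\begin{equation}\label{rad}
|a|_n+r|r\alpha-a|_n\le C_n\qquad(\tau\ge1),
\end{equation}
where $C_n$ is bounded by a multiple of a Sobolev norm of the data; see \cite[Section 6.2]{Ho97}.

\begin{lemma}\label{lin}
Let $\Co$ be the set $\{t\ge0,\ q\le q_0\}$ or its intersection with a solid backward light cone, and let $\Co_t$ be its section at time $t$.

{\rm(i)} If $p(t,q)>0$ is Lipschitz and nonincreasing in each variable, then for $t_1\le t_2$
$$\|p\,\partial U\|_{L^2(\Co_{t_2})}\le\|p\,\partial U\|_{L^2(\Co_{t_1})}+\int_{t_1}^{t_2}\|p\,\Box U\|_{L^2(\Co_t)}dt.$$

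{\rm(ii)} If $U$ has zero data, then
$$r\|(\one_\Co U)(t,r\,\cdot)\|_{L^2(S^2)}\le\frac12\int_0^t\int_{|r-t+t'|}^{r+t-t'}r'\|(\one_\Co\Box U)(t',r'\cdot)\|_{L^2(S^2)}dr'dt'.$$
\end{lemma}
\begin{proof}
For (i), multiply by $p^2\partial_tU$. The boundary terms and the terms with a derivative of $p$ have the favorable sign, as for Alinhac's ghost weight \cite{Al01}. For (ii), note that $U|_\Co$ depends only on $\Box U|_\Co$, and that the fundamental solution is positive and rotation invariant. Minkowski's inequality on $SO(3)$ then reduces the claim to the formula for radial solutions.
\end{proof}

\begin{lemma}\label{volt}
Let $f,F,y$ be continuous on $[1,\tau']$, with $0<f\le2$. Put $\T U=I^{k-1}(f\,IU)$, and suppose $y=F+c\T(y^2)$ with $|c|\le1$.

{\rm(i)} If $\T(F^2)\le A$, $A\ge1$ and $8|c|A\tau'^k\le1$, then $|y-F|\le1$.

{\rm(ii)} If $f\ge f_0>0$ and $|F|\le F_0$ on $[\tau,\tau+H]\subset[1,\tau']$, then
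$$f_0|cy(\tau)|\le4(4k/H)^k+6F_0.$$
\end{lemma}
\begin{proof}
(i) As long as $|y-F|\le1$, we have $|c|\T(y^2)\le|c|(2A+4\tau'^k)<1$.

(ii) The function $\xi=\T(c^2y^2)=cy-cF$ is nonnegative and nondecreasing. The claim is clear if $\xi(\tau)\le2F_0$. Otherwise $cy\ge\xi/2$ on $[\tau,\tau+H]$, and Lemma \ref{iter} applies with $A=f_0/4$.
\end{proof}

The next lemma uses the test function method; compare \cite{ISW}.
\begin{lemma}\label{test}
Suppose that on $[\tau-H,\tau+H]$ we have $|\xi_j'-\xi_{j+1}|\le AH^{-k-j}$ for $1\le j<k$ and $|\xi_k'-\xi_1^2|\le AH^{-2k}$. Then $|\xi_1(\tau)|\le C(k,A)H^{-k}$.
\end{lemma}
\begin{proof}
By translation and scaling, let $\tau=0$ and $H=1$. Take $\chi\in C_0^\infty(-1,1)$ with $\chi\ge0$ and $\chi=1$ on $[-1/2,1/2]$. Integrating by parts $k$ times gives $\int\xi_1^2\chi^{2k}\le C\int|\xi_1|\chi^k+C$. So $\xi_1$ is bounded in $L^2(-1/2,1/2)$. By the equations, $\xi_1$ differs there by a bounded function from a polynomial of degree less than $k$. This polynomial is bounded in $L^2$, and hence pointwise.
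\end{proof}

\begin{lemma}\label{TV}
If $n\ge2$, $\|a\|_{C^n[-1,1]}\le1$ and $0<\epsilon<1/2$, then
$$\int_{-1}^1\frac{|a'|}{|a|+\epsilon}\,dq\le C(n)\,\epsilon^{-1/n}\log(1/\epsilon).$$
\end{lemma}
\begin{proof}
On an interval of length $(\epsilon/2)^{1/n}$, a Taylor polynomial $a_0$ of degree $n-1$ satisfies $|a-a_0|\le\epsilon/2$ and $|a'-a_0'|\le\epsilon^{1-1/n}$. The integrand is then at most $2|a_0'|/(|a_0|+\epsilon)+\epsilon^{-1/n}$. Since $|a_0|$ has at most $2n$ intervals of monotonicity, the first term has integral $O(\log(1/\epsilon))$. Now sum over the intervals.
\end{proof}

\section{Proof of Theorem \ref{GE}}
Replacing $(\varphi,v_j,w)$ by $(\lambda^{-1/2}\varphi,\lambda^{1/2}v_j,\lambda w)$ for $j<k$, we may assume $\lambda=1$. For an integer $m\ge40$ we set
$$\delta=\frac1{10},\quad\sigma=\frac1{100},\quad\theta=\frac\sigma{20m},\quad
\kappa_n=4\theta n+\frac\sigma2\max\Bigl\{n-\frac{3m}4,0\Bigr\}.$$
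Then
\begin{equation}\label{kappa}
\begin{gathered}
\kappa_i+\kappa_j\le\kappa_{i+j},\qquad4\theta\le\kappa_{n+1}-\kappa_n\le\sigma-\theta,\\
\kappa_n=4\theta n\le\sigma/4\quad\text{for }n\le3m/4.
\end{gathered}
\end{equation}
We choose first $m$, then $k$, then a large radius $r_0$, and finally $\varepsilon_0$. The index $l$ depends only on $m$ and $k$. By the local theory, we may assume that the solution and its derivatives up to order $m+10$ are as small as we please for $t\le2r_0$. In particular, the pointwise estimates below need proof only for $r>r_0$. The constants $C,K$ do not depend on $r_0$, on the data, or on $T$.

Let $a,b$ be the radiation fields of the free waves $\alpha,\beta$ of Lemma \ref{dirac}. We may assume that $|a|,|b|\le1/2$, and that $C_n\le1$ in \eqref{rad} for the finitely many $n$ that we use. Put
$$y_j=r\partial_tv_j,\quad W=rw,\quad f=e^{-w},\quad s=fy_k,\quad c=a^{k-2}b.$$
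Since $\Box w\ge0$ and the data are small, $f\le2$ everywhere. The solution vanishes for $q\le-1$, so $rv_j=\int_{-1}^qy_j\,dq'$. By \eqref{red} and \eqref{bondi},
\begin{equation}\label{trans}
\partial_\tau y_j=ay_{j+1}+R_j\ \ (j\le k-2),\quad\partial_\tau y_{k-1}=bs+R_{k-1},\quad\partial_\tau y_k=y_1^2+R_k,
\end{equation}
where $R_j-r^{-1}L(rv_j)$ equals $(r\alpha-a)y_{j+1}$, $(r\beta-b)s$ and $0$ in the three cases. Integration gives
\begin{equation}\label{int}
y_j=F_j+a^{k-1-j}b\,I^{k-j}s\ \ (j<k),\qquad y_k=F_k+I(y_1^2),
\end{equation}
with
$$F_j=\sum_{i=j}^{k-1}a^{i-j}I^{i-j}(y_i|_{\tau=1}+IR_i)\ \ (j<k),\qquad F_k=y_k|_{\tau=1}+IR_k.$$
With $\T$ as in Lemma \ref{volt}, we thus have
\begin{equation}\label{scal}
y_1=F+cX,\qquad X=\T(y_1^2),\quad F=F_1+cI^{k-1}(fF_k).
\end{equation}
Finally we set
$$J=\int_{-1}^qI(y_1^2)\,dq',\qquad M=\min\{r,\,r^{1-\delta}+J\}.$$
Both are nondecreasing in $\tau$ and in $q$, and $W-J=\int_{-1}^qF_k\,dq'$.

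We use a continuity argument. {\it From now on we suppose that the solution is smooth for $t\le T$ and that on $\Sigma_T$}
\begin{align}
|y_j|_n&\le r^{\kappa_n+\sigma}M&&(j<k,\ 0\le n\le m),\label{B1}\\
|y_1|_n&\le r^{\kappa_n}(|y_1|+r^{2\delta})&&(1\le n\le m).\label{B2}
\end{align}

\begin{lemma}\label{first}
On $\Sigma_T$ we have
\begin{align}
&|W|_n\le Cr^{\kappa_n}(|W|+r^{4\delta})\qquad(n\le m),\label{W}\\
&\tfrac12J-C\le W\le\tfrac32J+C,\label{WJ}\\
&y_1^2+|y_k|\le Cr^\sigma(J+r^{4\delta}),\label{yJ}\\
&|s|_n\le Cr^{\kappa_{n+1}}e^{-w/2}M\qquad(n\le m-1).\label{s}
\end{align}
For $n\le m-2$ and $j<k$ we also have
\begin{equation}\label{R}
|R_j|_n\le Cr^{\kappa_n+3\sigma-1}M,\qquad|R_k|_n\le Cr^{\kappa_n+3\sigma-1}(r^{1-\delta}+J).
\end{equation}
\end{lemma}
\begin{proof}
The backward cone of a point of $\Sigma_T$ lies in $\{q\le1\}$. Let $r$ refer to its vertex. By \eqref{B2} and \eqref{kappa}, in this cone we have
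$$|\Box\Gamma^\gamma w|\le Cr^{\kappa_n}\bigl(\Box w+(1+t)^{4\delta-2}\one_{|q|\le1}\bigr)\qquad(|\gamma|\le n).$$
The solution generated by $(1+t)^{4\delta-2}\one_{|q|\le1}$ is $O(r^{4\delta-1})$ by the radial formula, and free waves are $O(r^{-1})$. Positivity of the fundamental solution gives \eqref{W}.

It follows that $|R_k|\le Cr^{\sigma-1}(|W|+r^{4\delta})$. Gronwall's inequality for $\sup_{q'\le q}|W|$ gives $|W|\le C(1+J)$, and hence $|W-J|\le C+CI(r^{\sigma-1}J)$. Splitting the integral at a large constant and using the monotonicity of $J$, we get \eqref{WJ}.

The bound for $y_k=\partial_qW$ in \eqref{yJ} follows. For $y_1$, we may assume $|y_1|\ge r^{2\delta}$ at the point considered. By \eqref{B2}, $|y_1|$ keeps at least half of its value when $\tau$ and $q$ are decreased by at most $r^{-\kappa_1}/20$. This square cannot meet $q=-1$, where $y_1=0$. So $y_1^2\le Cr^{2\kappa_1}J$.

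By \eqref{W} and \eqref{kappa}, $|s|_n\le Cr^{\kappa_{n+1}}e^{-w}(1+|w|)^n(|W|+r^{4\delta})$. This implies \eqref{s}. Finally, \eqref{R} follows from \eqref{rad}, \eqref{B1}, the monotonicity of $M$, and the bounds just proved.
\end{proof}

The core of the proof consists of the next two propositions. Both hold for every $m\ge40$, provided that $k$ is large in terms of $m$.
\begin{proposition}\label{point}
There is a constant $C_2$ such that on $\Sigma_T$
\begin{gather*}
s\ge-Cr^{2\delta},\qquad|s|\le Cr^{2\delta}\ \text{ if }|c|\le\tau^{-C_2},\\
|s|_n\lesssim r^{\kappa_n-\theta}(|s|+r^{2\delta})\qquad(1\le n\le m-2).
\end{gather*}
\end{proposition}
\begin{proposition}\label{top}
There is a constant $K_0$, independent of $m$ and $k$, such that $|y_j|_m\le Cr^{K_0}$ on $\Sigma_T$ for $1\le j\le k$.
\end{proposition}

{\it Proof of Theorem \ref{GE}.} Fix $m$ so that $\kappa_{m-1}\ge K_0+1$, and then take $k$ large. We show that \eqref{B1} and \eqref{B2} hold with an extra factor $1/2$. For $n=m-1,m$ this follows from Proposition \ref{top}.

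Let $n\le m-2$ and $j<k$. By \eqref{R}, $|F_j|_n\lesssim r^{\kappa_n+3\sigma}$. Hence \eqref{int} and \eqref{s} give $|y_j|_n\lesssim r^{\kappa_n+\sigma-\theta}M$. Next, we have
$$I^{k-1}|s|\lesssim|y_1|+r^{2\delta}.$$
Indeed, if $|c|\le\tau^{-C_2}$, then $|s|\le Cr^{2\delta}$ on the whole interval of integration. Otherwise we use $|s|\le s+Cr^{2\delta}$ and $cI^{k-1}s=y_1-F_1$. Differentiating the last identity and applying Proposition \ref{point}, we obtain $|y_1|_n\lesssim r^{\kappa_n-\theta}(|y_1|+r^{2\delta})$ for $n\ge1$. For $r>r_0$, the gain $r^{-\theta}$ absorbs the constants and the powers of $\tau$.

Therefore \eqref{B1} and \eqref{B2} hold as long as the smooth solution exists. Since $\beta$ is supported in $\{|q|\le1\}$, \eqref{s} bounds $\|\Box v_{k-1}(t)\|_{H^5(\R^3)}$ by a polynomial in $t$. The energy inequality for \eqref{red} then gives polynomial bounds in $H^5(\R^3)$ for $\partial v_{k-1},\dots,\partial v_1$, $\partial w$ and $w$, in this order. The symmetric hyperbolic system $\D_-\varphi=e^{-w}\psi$ gives such a bound for $\partial\varphi$ in $H^4$. Thus $\|\partial u(t)\|_{L^\infty}$ is polynomially bounded, and the solution is global by the standard continuation criterion. \qed

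\section{Proof of Proposition \ref{point}}
We call a point of $\Sigma_T$ {\it active} if $w\le20\tau$ there. At the other points the proposition follows from \eqref{s}. We therefore fix an active point $P=(\tau_P,q_P,\omega_P)$ with $r_P>r_0$, and work on the rectangle
$$\Pi=\{1\le\tau\le\tau_P,\ -1\le q\le q_P,\ \omega=\omega_P\}\subset\Sigma_T.$$
While $P$ is fixed, $\lesssim$ allows a power of $\tau_P$. By \eqref{WJ}, $J\le Kr_P\tau_P$ on $\Pi$. Define $\tau_1$ by $\tau_1+e^{-\delta\tau_1/k}=\tau_P$, and put $h=r_P^{-\delta/k}$. Then $h\le\tau_P-\tau_1\le2h$.

\subsection{}We first show that the cut-off can act on $\Pi$ only after $\tau_1$.
\begin{lemma}\label{window}
We have $J\le r^{1-\delta}$ on $\Pi\cap\{\tau\le\tau_1\}$.
\end{lemma}
\begin{proof}
Suppose not. Among the points of this set with $J\ge r^{1-\delta}$, choose one, $(\tau_2,q_1)$, with the least $q_1$. Then $r_2:=e^{\tau_2}>r_0$, and $J\le r^{1-\delta}$ for $\tau\le\tau_1$, $q\le q_1$. Put $\tau_3=\tau_2+r_2^{-\delta/k}\le\tau_P$. In this proof only, $\lesssim$ allows a power of $\tau_2$. Since $J\le Cr\tau$ for all $\tau\le\tau_P$ and $q\le q_1$, \eqref{R} gives, for $q\le q_1$,
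$$|F_j|\lesssim1\ \ (\tau\le\tau_2),\qquad|F_j|\lesssim r_2^{3\sigma}\ \ (\tau\le\tau_3).$$

Choose $q_2\le q_1$ with $I(y_1^2)(\tau_2,q_2)\ge r_2^{1-\delta}/2$, and restrict attention to $q=q_2$. Lemma \ref{volt}(i) on $[1,\tau_2]$ shows that $|c|\gtrsim1$, since otherwise $|y_1|\lesssim1$ there. By \eqref{yJ}, $y_1^2\le Cr_2^{1-\delta+\sigma}$ for $\tau\le\tau_2$. Hence $y_k\ge r_2^{1-\delta}/4$ on an interval of length $C^{-1}r_2^{-\sigma}$ ending at $\tau_2$, and $f\ge1/2$ on it by \eqref{WJ}. At all other times $s\ge-2|F_k|$. It follows from \eqref{int} that
$$|y_1(\tau_3,q_2)|\gtrsim(\tau_3-\tau_2)^{k-2}r_2^{1-\delta-\sigma}\ge r_2^{1-2\delta-\sigma}.$$
But \eqref{yJ} gives $|y_1(\tau_3,q_2)|\lesssim r_2^{(1+\sigma)/2}$. This is a contradiction.
\end{proof}

\subsection{}We next introduce majorants. Put
$$d=\tau_P-\tau+h,\qquad g=d^{-k},\qquad\Theta=\tau_P^{C_1}(1+r_P^{3\sigma}\one_{\tau>\tau_1}).$$
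Note that $1+r_P^\delta\one_{\tau>\tau_1}\lesssim g$, $I(g^2)\le d^{1-2k}$ and $\T(g^2)\le2g$. Lemma \ref{window} and \eqref{R} show that, for a suitable $C_1$,
\begin{equation}\label{err}
\begin{gathered}
|R_j|\le Cr^{-\delta/2}\ \ (\tau\le\tau_1),\qquad|F|+|F_k|\le\Theta,\\
|F_j|_n\lesssim r_P^{\kappa_n-2\theta}g\ \ (1\le n\le m-2).
\end{gathered}
\end{equation}
In particular, $|W-J|\le C$ for $\tau\le\tau_1$, and $|W-J|\lesssim r_P^{3\sigma}$ afterwards. Since $r/r_P=1+O(h)$ for $\tau>\tau_1$, we obtain on $\Pi$
\begin{equation}\label{fbar}
|w-J/r_P|\le1,\qquad K^{-1}\bar f\le f\le K\bar f,\quad\text{where }\bar f:=e^{-J/r_P}.
\end{equation}
The function $\bar f$ is nonincreasing in $\tau$ and in $q$.

As $6\sigma<\delta$, we have $I^{k-1}\Theta+\T(\Theta^2)\lesssim1$. By Lemma \ref{volt}(i), there is $C_2\ge C_1+k+1$ such that
\begin{equation}\label{smallc}
|y_1|\le2\Theta\quad\text{if }|c|\le\eta:=\tau_P^{-C_2}.
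\end{equation}
Let $\bar c=\max\{|c|,\eta\}$. We choose $C_3$ so large that, with $\tau_L:=\tau_P-\tau_P^{-C_3}<\tau_1$,
\begin{equation}\label{late}
\Theta+I(\Theta^2)+I^{k-1}\Theta+\T(\Theta^2)\le g\qquad(\tau\ge\tau_L).
\end{equation}
Now define
$$Y=|c|X+\Theta+g,\qquad Y_k=I(Y^2)+\Theta,\qquad\nu(q)=\frac1{r_P}\int_{-1}^qY_k(\tau_P,q')\,dq'.$$
The functions $Y,Y_k\ge1$ are nondecreasing in $\tau$, and by \eqref{scal}
\begin{equation}\label{Y}
|y_1|\le Y\le|y_1|+2\Theta+g,\qquad|y_k|\le Y_k.
\end{equation}
Using \eqref{late} and \eqref{Y}, we find that for $\tau\ge\tau_L$
\begin{equation}\label{Yk}
Y_k\le K\bigl(I(y_1^2)+d^{1-2k}\bigr),\qquad Y_k\le2r\nu',\qquad0\le\nu\le K\tau_P.
\end{equation}
In the same way,
\begin{equation}\label{super}
|c|I^{k-1}(fY_k)\le KY\ \ (\tau\ge\tau_L),\qquad I^{k-1}(fY_k)\lesssim Y\ \ \text{on }\Pi.
\end{equation}
For the last bound, we use $X\le Y/\eta$ if $|c|\ge\eta$, and $X\le4\T(\Theta^2)$ otherwise.

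\subsection{}The next lemma provides a time scale which is uniform in $q$.
\begin{lemma}\label{scale}
On $\Pi\cap\{\tau\le(\tau_L+\tau_P)/2\}$ we have
\begin{equation}\label{polylog}
|y_1|+|y_k|\le C\tau^C.
\end{equation}
Moreover, $[1,\tau_L]$ can be divided into at most $C\log\tau_P$ intervals, and $[\tau_L,\tau_P]$ into at most $K\tau_P/k$ intervals, with the following property. If $\I_1,\I_2,\dots$ are all these intervals in order, there is a function $\rho$, equal to a constant $\rho_i$ on $\I_i$, such that
\begin{gather}
\rho_i|\I_i|\le\frac k{10},\qquad\tau_P^{-1}\le\rho_i\le r_P^{2/k},\qquad\sum_i\Bigl|\log\frac{\rho_{i+1}}{\rho_i}\Bigr|\le\frac{K\tau_P}k,\label{rho1}\\
\bar c\bar f|y_1|\le\rho^k,\quad g\le\rho^k\qquad\text{on }\Pi,\label{rho2}\\
\bar c\bar fY_k\le\rho^{k-1}Y\qquad\text{on }\Pi\cap\{\tau\ge\tau_L\}.\label{rho3}
\end{gather}
\end{lemma}
\begin{proof}
{\it Early times.} For $\tau\le(\tau_L+\tau_P)/2$, apply Lemma \ref{volt}(ii) with $H=(\tau_P-\tau_L)/4$ and $f_0=K^{-1}$. Together with \eqref{smallc}, it gives $|y_1|+|y_k|\le C\tau_P^C$. If $\tau\le\tau_P-2$, then $(\tau+1,q_P,\omega_P)$ is active by Lemma \ref{window}, and we may use it in place of $P$. This proves \eqref{polylog}.

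In this range $(f-1)y_k=O(r^{-\delta/2})$. Put $\xi_j=ca^{j-1}y_j$ for $j<k$ and $\xi_k=c^2y_k$. By \eqref{trans} and \eqref{err}, $\xi_j'-\xi_{j+1}$ and $\xi_k'-\xi_1^2$ are $O(r^{-\delta/2})$. For $2\le\tau\le\tau_L$ we can therefore apply Lemma \ref{test} with $H=\frac12\min\{\tau-1,\tau_P-\tau\}$. Using also \eqref{smallc}, we obtain \eqref{rho2} on $[1,\tau_L]$ with $\rho$ replaced by
$$\tilde\rho=C/\min\{\tau,\tau_P-\tau\}.$$

{\it Late times.} The function $G(\tau)=r_P^{-1}\int_{-1}^{q_P}(cX)^2dq$ is nondecreasing, and $IG\le K\tau_P$ by \eqref{scal}. Hence
$$\Psi(\tau)=k^{-1}IG(\tau)-\log_2(\tau_P-\tau)$$
is convex and increases to infinity on $[1,\tau_P)$. Define $H(\tau)$ by $\Psi(\tau+H)=\Psi(\tau)+1$. Then $H$ is nonincreasing and $H\le(\tau_P-\tau)/2$.

On $[\tau,\tau+H]$, the quantity $J/r_P$ increases by at most $2k+1$, so $f\ge K^{-k}\bar f(\tau)$. Also $\Theta(\tau+H)\le\tau_P^{C_1}+H^{-k}$, because $\tau+H>\tau_1$ forces $H\le2h$. Lemma \ref{volt}(ii) gives
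$$\bar f|cy_1|\le(Kk/H)^k+K^k\tau_P^{C_1}.$$
In addition, $|y_1|\le r_P$ by \eqref{yJ}. Put $h_0=r_P^{-1/k}$, $\tilde H=\max\{H,h_0\}\le d$, and $\hat\rho=K_1k/\tilde H$ with a large absolute constant $K_1$. By \eqref{smallc} and \eqref{late}, we get $g\le\hat\rho^k$ and
\begin{equation}\label{back}
(\bar c\bar f|y_1|)(\tau',q)\le\hat\rho(\tau)^k\qquad(\tau'\le\tau,\ \tau\ge\tau_L).
\end{equation}

To prove \eqref{rho3}, let $\tau\ge\tau_L$. By the definition of $X$ and \eqref{fbar},
$$X(\tau)\ge K^{-1}\bar f(\tau)\frac{\tilde H^{k-1}}{(k-1)!}\,I(y_1^2)(\tau-\tilde H).$$
By \eqref{back}, $\bar c\bar f(\tau)\int_{\tau-\tilde H}^\tau y_1^2\,d\tau'\le\tilde H\hat\rho^kY$. Hence $\bar c\bar fI(y_1^2)\le Kk\hat\rho^{k-1}Y$ if $|c|\ge\eta$. If $|c|<\eta$, then $I(y_1^2)\le4g\le4Y$. Since also $d^{1-2k}\le\hat\rho^{k-1}Y$, \eqref{Yk} yields \eqref{rho3} with $\rho$ replaced by $\tilde\rho:=2\hat\rho$, when $k$ is large.

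{\it The intervals.} We have $(1+H')\Psi'(\tau+H)=\Psi'(\tau)$, and $H\Psi'(\tau+H)\ge1$ by convexity. So $1+H'\le H\Psi'$, and therefore
$$1/\tilde H\le\Psi'-H'/\tilde H.$$
Integrating up to $\tau_P-h_0$, and estimating the rest trivially, we obtain
$$\int_{\tau_L}^{\tau_P}\frac{d\tau}{\tilde H}\le\frac{K\tau_P}k+K\log\frac1{h_0}+2\le\frac{K\tau_P}k.$$
The variation of $\log\tilde\rho$ on $[\tau_L,\tau_P]$ is at most $\tau_P/k$. On $[1,\tau_L]$, both $\int\tilde\rho$ and the variation of $\log\tilde\rho$ are at most $C\log\tau_P$. Cut each of the two ranges successively into maximal intervals on which $\int\tilde\rho\le k/20$ and $\tilde\rho$ varies by a factor at most $2$. Then $\rho_i=\sup_{\I_i}\tilde\rho$ has all the required properties.
\end{proof}

\subsection{}We can now estimate derivatives.
\begin{lemma}\label{der}
On $\Pi$ we have, for $1\le|\gamma|=n\le m-2$,
$$|Z^\gamma y_1|\le r_P^{\kappa_n-\theta}Y,\qquad|Z^\gamma y_k|\le r_P^{\kappa_n-\theta}Y_k.$$
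\end{lemma}
\begin{proof}
We use induction on $n$. By \eqref{Yk} and \eqref{polylog}, $r^{-1}\int_{-1}^qY_k\,dq'\lesssim1$. So the assertion up to order $n'$ also gives $|w|_{n'}\lesssim r_P^{\kappa_{n'}-\theta}$. Put $\phi=Z^\gamma y_1$, $\pi=Z^\gamma y_k$ and $\zeta=Z^\gamma W=\int_{-1}^q\pi\,dq'$. Differentiating \eqref{int}, we get
\begin{equation}\label{linz}
\begin{gathered}
|\pi-2I(y_1\phi)|\le N_0Y_k,\\
\bigl|\phi-cI^{k-1}\bigl(f\pi-\one_{\tau\ge\tau_L}fy_k\zeta/r\bigr)\bigr|\le N_0Y,
\end{gathered}
\end{equation}
where $N_0\lesssim r_P^{\kappa_n-2\theta}$.

Let us account for the omitted terms. The derivatives of $F_1,F_k$ are covered by \eqref{err} and $g\lesssim Y_k$. The boundary terms at $\tau=1$ are $\lesssim1$. For $\tau\le\tau_L$ we have $|\zeta|/r\le Cr^{\kappa_n-\delta}$ by \eqref{W} and Lemma \ref{window}. Every other product either has fewer than $n$ derivatives on $y_1,y_k,W$, or distributes them over at least two factors. By \eqref{kappa} and the induction hypothesis, it is $\lesssim r_P^{\kappa_n-2\theta}Y^2$ in the first line and $\lesssim r_P^{\kappa_n-2\theta}fY_k$ in the second. Integrating and using \eqref{super} gives \eqref{linz}.

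Let $N_i$ be the larger of $N_0$ and the supremum of $e^{-\nu/k}|\phi|/Y$ over $\tau\in\I_1\cup\dots\cup\I_i$ and $q\le q_P$. For $\tau\in\I_i$, \eqref{linz} and \eqref{Yk} give
\begin{gather*}
|\pi|\le e^{\nu/k}\bigl(3N_{i-1}Y_k+2N_iI(\one_{\I_i}|y_1|Y)\bigr),\\
|\pi|\le3N_ie^{\nu/k}Y_k,\qquad\one_{\tau\ge\tau_L}|\zeta|/r\le6kN_ie^{\nu/k}.
\end{gather*}
We insert these bounds into the second line of \eqref{linz}. For the terms carrying $N_i$, we use \eqref{rho2}, \eqref{rho3} and the monotonicity of $\bar f$ and $Y$. On $\I_i$ this yields
\begin{align*}
e^{-\nu/k}|\phi|\le{}&N_0Y+KkN_{i-1}|c|I^{k-1}(fY_k)\\
&+KN_iY\left\{\frac{(\rho_i|\I_i|)^k}{k!}+k\frac{(\rho_i|\I_i|)^{k-1}}{(k-1)!}\right\}.
\end{align*}
By \eqref{rho1}, the last term is at most $Kk(e/10)^kN_iY\le N_iY/2$ for large $k$. Hence \eqref{super} gives $N_i\le KkN_{i-1}$ on the intervals after $\tau_L$, and $N_i\le C\tau_P^CN_{i-1}$ on those before it. Consequently
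$$N_ie^{\nu/k}\le N_0(C\tau_P^C)^{C\log\tau_P}(Kk)^{K\tau_P/k}\le\tfrac13r_P^{\kappa_n-\theta},$$
provided that $Kk^{-1}\log(Kk)\le\theta/2$ and $r_0$ is large.
\end{proof}

At $P$ itself, \eqref{Yk} and \eqref{int} give $Y_k\le K(|y_k|+r_P^{2\delta})$. Thus at every active point
\begin{equation}\label{ykrel}
|y_k|_n\le Cr^{\kappa_n}(|y_k|+r^{2\delta})\qquad(n\le m-2),
\end{equation}
and $|s|_n\lesssim r^{\kappa_n-\theta}fY_k\lesssim r^{\kappa_n-\theta}(|s|+r^{2\delta})$ for $1\le n\le m-2$. Moreover, $s\ge-2\Theta\ge-2r_P^\delta$ at $P$. If $|c|\le\eta$, then $|y_k|\le4I(\Theta^2)+\Theta\le4r_P^\delta$. This proves Proposition \ref{point}. \qed

\section{Proof of Proposition \ref{top}}
The main step is the following estimate.
\begin{lemma}\label{cone}
If $P\in\Sigma_T$ and $w(P)\le10\tau_P$, then $|w|_{m+2}+|y_k|_{m+2}\le Cr_P^K$ at $P$.
\end{lemma}
To prove it, we assume $r_P>r_0$ and keep the notation of Section 5. We work in
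$$\Co=\{0\le t\le t_P,\ q\le q_P,\ |x-x_P|\le t_P-t+r_P^{-1}\}.$$

\subsection{}We first transfer the bounds from $\Pi$ to $\Co$. Until the end of the proof of the lemma, the slice $\Co_t$, $t\ge4$, is labeled by $\tau:=\log(t-q_P)$. To $Q\in\Co_t$ with $q\ge-1$ we associate $Q'=(\tau,q,\omega_P)\in\Pi$. The functions $a,b,\bar c,\bar f,Y,Y_k,\rho$ are always evaluated at $Q'$. Since
$$rr_P|\omega-\omega_P|^2=|x-x_P|^2-(r-r_P)^2\le Kr_P,$$
the points $Q$ and $Q'$ are joined in $\Sigma_T$ by a path of length $O(r^{-1/2})$ in the coordinates $(\log r,q,\omega)$. By \eqref{fbar}, Lemma \ref{window} and \eqref{W}, all points of this path are active, and $f(Q)\le K\bar f$. Integrating \eqref{B2} and \eqref{ykrel} along the path, we get
\begin{equation}\label{transfer}
|Z^\gamma y_j(Q)-Z^\gamma y_j(Q')|\le Cr^{-1/4}(|y_j(Q')|+1)
\end{equation}
for $j=1,k$ and $|\gamma|\le m/2+3$. Together with Lemma \ref{der} and \eqref{W}, this shows that at $Q$
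\begin{equation}\label{low}
|y_1|_n\lesssim r_P^{4\theta n}Y,\quad|y_k|_n\lesssim r_P^{4\theta n}Y_k,\quad|w|_n\lesssim r_P^{4\theta n}\qquad(n\le m/2+3).
\end{equation}

Let $\Lambda=r_P^{5\theta}$, so that $\Lambda^{m+4}\le r_P$. We form the vectors
$$\bv_j=(\Lambda^{-|\gamma|}\Gamma^\gamma v_j)_{|\gamma|\le m+4},\qquad\bw=\bv_k,$$
with the Euclidean norm, and commute \eqref{red} with $\Gamma^\gamma$. Call a term {\it principal} if all $|\gamma|$ fields fall on a single factor $v_j$ or $w$. These terms are diagonal in $\gamma$, and their numerical coefficients are absolute. In any other term, we express the factor of highest order through $\partial\bv_j$ or $\bw$. If its order is $|\gamma|-i$, where $i\ge1$, we gain $\Lambda^{-i}$. By \eqref{low}, the other factors lose at most $r_P^{4\theta i}$ and a power of $\tau_P$.

Set $\tau_*=(\log\tau_P)^2$. For $\tau\le\tau_*$, the principal coefficients are $O(\tau_*^C/(1+t))$ by \eqref{polylog} and \eqref{transfer}, and so are the other coefficients. The coefficient of the undifferentiated $\bw$ has a further factor $(1+t)^{-1}$, and
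\begin{equation}\label{undiff}
\|\bw\|_{L^2(\Co_t)}\le C+\int_0^t\|\partial_t\bw\|_{L^2(\Co_{t'})}dt'.
\end{equation}
Gronwall's inequality therefore gives
\begin{equation}\label{start}
\sum_j\|\partial\bv_j\|_{L^2(\Co_t)}+\int_0^t\|\Box\bw\|_{L^2(\Co_{t'})}dt'\le\exp(C\tau_*^C)\le r_P^{1/2}\qquad(\tau\le\tau_*).
\end{equation}

For $\tau\ge\tau_*$, any fixed negative power of $r$ is smaller than any fixed negative power of $\tau_P$. Put $\bar a=|a|+\eta^2$, $\bar b=|b|+\eta^2$ and $\tilde Y=|y_1(Q')|+r^{-\theta/2}Y$. By \eqref{rad}, $|r\alpha|\le\bar a$ and $|r\beta|\le\bar b$ at $Q$. We conclude that on $\Co\cap\{\tau\ge\tau_*\}$
\begin{equation}\label{comm}
\begin{aligned}
t|\Box\bv_j|&\le K\bar a|\partial\bv_{j+1}|\qquad(j\le k-2),\\
t|\Box\bv_{k-1}|&\le K\bar b\bar f\bigl(|\partial\bw|+t^{-1}Y_k|\bw|\bigr),\\
t|\Box\bw|&\le K\tilde Y|\partial\bv_1|.
\end{aligned}
\end{equation}
Here $\tilde Y\le2Y$. Since $\bar c\bar fY\lesssim\rho^k$ by \eqref{Y} and \eqref{rho2}, we also have $\bar c\bar f\tilde Y\le2\rho^k$.

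\subsection{}We now choose the weights. Put $\mu=\bar a^{k-2}\bar b\le2\bar c$ and
$$p(q)=\exp\left(-\nu(q)-k\int_{-1}^q\Bigl(\frac{|\partial_qa|}{\bar a}+\frac{|\partial_qb|}{\bar b}\Bigr)dq'\right).$$
Let $p_j=\bar a^{j-1}p$ for $j<k$, and $p_k=\mu\bar fp$. All the $p_j$ are nonincreasing in $t$ and $q$. By Lemma \ref{TV} with $n\ge4C_2$, the integral above is $O(\tau_P^{1/2}\log\tau_P)$. Hence $r_P^{-K}\le p_j\le1$. Set
$$E_j(\tau)=\|p_j\partial\bv_j\|_{L^2(\Co_t)},\qquad E_0(\tau)=\Bigl(\int_{\tau_*}^\tau E_1^2\,d\tau'\Bigr)^{1/2}.$$
Lemma \ref{lin}(i) and \eqref{comm} give, in the integrated sense,
\begin{equation}\label{chain}
E_j'\le KE_{j+1}\ \ (j\le k-2),\qquad E_{k-1}'\le K(E_k+\Phi),\qquad E_k'\le K\rho^kE_1,
\end{equation}
where $\Phi=\|p_kt^{-1}Y_k\bw\|_{L^2(\Co_t)}$. This term comes from differentiating $e^{-w}$. We claim that
\begin{equation}\label{feed}
\Phi\le K\rho^{k-1/2}E_0+r_P^2.
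\end{equation}

Let $B(q)^2=\int_{\tau_*}^\tau r^2\|\one_\Co\partial\bv_1\|_{L^2(S^2)}^2d\tau'$, the integral being taken at fixed $q$. Then $\|pB\|_{L^2(dq)}=E_0$. Apply Lemma \ref{lin}(ii) to $\bw$. The data and the times before $\tau_*$ contribute at most $r_P$, by \eqref{start}. For later times we use \eqref{comm}, the Schwarz inequality in $\tau'$, and $I(Y^2)\le Y_k$. This gives
$$r\|\one_\Co\bw\|_{L^2(S^2)}\le r_P+K\int_{-1}^qY_k(\tau,q')^{1/2}B(q')\,dq'.$$
The first term contributes at most $r_P^2$ to $\Phi$, since $Y_k/t\lesssim r_P^\sigma$ by \eqref{yJ}, \eqref{Yk} and \eqref{polylog}.

Consider the second term. If $\tau<\tau_L$, then $Y_k\lesssim1$. As $p$ is nonincreasing, the contribution is $\lesssim t^{-1}E_0$, which is at most $\rho^{k-1/2}E_0$. If $\tau\ge\tau_L$, then $\mu^2\bar f^2Y_k\le K\rho^{2k-1}$ by \eqref{late}, \eqref{Y}, \eqref{rho2} and \eqref{rho3}. Moreover, $Y_k\le Kt\nu'$, and $pe^\nu$ is nonincreasing. So the contribution is at most
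$$K\rho^{k-1/2}\left\|\int_{-1}^q\nu'(q)^{1/2}e^{-(\nu(q)-\nu(q'))}\nu'(q')^{1/2}(pB)(q')\,dq'\right\|_{L^2(dq)}.$$
In the variable $\nu$, this integral operator is convolution with $e^{-\nu}\one_{\nu>0}$. Its norm on $L^2$ is therefore at most $1$, and \eqref{feed} follows.

On $\I_i\cap\{\tau\ge\tau_*\}$ define
$$\E^2=\rho_iE_0^2+\sum_{j=1}^k\rho_i^{-2(j-1)}E_j^2.$$
By \eqref{chain} and \eqref{feed}, $\E'\le K\rho_i\E+r_P^3$. So the Gronwall factor of each interval is at most $e^{Kk}$. Passing to the next interval multiplies $\E$ by at most $\exp(k|\log(\rho_{i+1}/\rho_i)|)$. There are at most $K\tau_P/k$ intervals in all. By \eqref{rho1}, the product of all these factors is at most $e^{K\tau_P}=r_P^K$. Starting from \eqref{start} and removing the weights, we arrive at
$$\sum_{|\gamma|\le m+4}\bigl(\|\partial\Gamma^\gamma w\|_{L^2(\Co_t)}+\|\Gamma^\gamma w\|_{L^2(\Co_t)}\bigr)\le Cr_P^K\qquad(t\le t_P),$$
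where we have also used \eqref{undiff}. The section $\Co_{t_P}$ contains a half ball of radius $r_P^{-1}$ centered at $x_P$. The Sobolev inequality on it proves Lemma \ref{cone}. \qed

\subsection{}It remains to treat the whole strip; from here on $\tau=\log r$ again. In $\Gamma^\gamma(e^{-w}\partial_tw)$ with $|\gamma|\le m+2$, we estimate every factor except the one of highest order by \eqref{W}. These factors cost at most $Cr(1+|w|)^{m+2}$ in total. Where $w\le10\tau$ we use Lemma \ref{cone}, and elsewhere we use $e^{-w/2}\le r^{-5}$. On $\Sigma_T$ this gives
$$|e^{-w}\partial_tw|_{m+2}\le Cr^K+Cr^{-4}\sum_{|\gamma|\le m+2}\bigl(|\partial_t\Gamma^\gamma w|+|\Gamma^\gamma w|\bigr).$$
For $4\le t\le T$, let
$$\E_j(t)=1+\sup_{t'\le t}\sum_{|\gamma|\le m+2}\|\partial\Gamma^\gamma v_j(t')\|_{L^2(|x|\ge t'-1)}.$$
We apply Lemma \ref{lin}(i) on $\{q\le1\}$ with $p=1$. By \eqref{rad}, $\E_j\le C(\log t)\E_{j+1}$ for $j\le k-2$. By \eqref{B1}, $|y_1|_n\le r^2$ for $n\le3m/4$, so $\E_k\le Ct^2\E_1\le Ct^3\E_{k-1}$. The pointwise bound above and the Poincar\'e inequality in $q$ yield
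$$\E_{k-1}(t)\le Ct^K+C\int_4^tt'^{-5}\E_k(t')\,dt'\le Ct^K+C\int_4^tt'^{-2}\E_{k-1}(t')\,dt'.$$
Hence $\E_j(t)\le Ct^K$ for all $j$, with an absolute $K$. The Sobolev inequality in $(q,\omega)\in[-1,1]\times S^2$ at fixed $t$ now gives Proposition \ref{top}. This completes the proof of Theorem \ref{GE}. \qed

\end{document}
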